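\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{conjS}{Conjecture S}
\newtheorem*{thmS}{Theorem S}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\title{The zeros of the $F$-triangle of a finite root system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E45; Secondary 05A15, 20F55, 26C10, 33C45}
\keywords{root systems, cluster complex, $F$-triangle, $H$-triangle, real zeros, interlacing, Legendre polynomials}

\begin{document}

\begin{abstract}
The $F$-triangle of a finite root system is the polynomial
$F(x,y)=\sum f_{k,l}(-x)^k(-y)^l$, where $f_{k,l}$ counts the faces of the
cluster complex with $k$ positive and $l$ negative roots. For an irreducible
root system of rank $n$, Kyoji Saito conjectured that $F(x,y)$ has $n$ distinct
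zeros $x$ in $[0,1]$ for each $y\in[0,1]$, and that each of them decreases as $y$
grows. We prove this in all types, crystallographic or not. We show in addition
that the intervals swept out by the $n$ zeros do not overlap. For the classical
types, the proof rests on a first order differential equation in $y$, which
expresses the $F$-triangle of type $B_n$ as a mean value of a simple rational
function. For the exceptional types, we show that the Bernstein coefficients of
$F$ interlace. As an application, we obtain the real-rootedness of a
one-parameter family of specialisations of Chapoton's $H$-triangle.
\end{abstract}

\maketitle

\section{Introduction}

To each finite root system, Fomin and Zelevinsky \cite{FZ} attached a simplicial
sphere, the cluster complex, whose vertices are the positive roots and the
negative simple roots. (For the non-crystallographic types, see \cite{FR}.) Its
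face polynomial has only real zeros. In types $A_n$ and $B_n$ this is a
classical fact about Jacobi polynomials, type $D_n$ is due to Br\"and\'en
\cite{Br}, and the exceptional types are recorded by Reiner and Welker
\cite[Sec.~5.2]{RW}. Ishibe and Saito \cite{IS} proved the analogous result for
the subcomplex of positive roots, whose face polynomial is, up to signs, the
skew-growth function of the dual Artin monoid. Ishibe \cite{Is} then showed that
the zeros of the two polynomials alternate.

Both polynomials are specialisations of Chapoton's $F$-triangle $F(x,y)$
\cite{Ch1}, which counts faces by their numbers of positive and of negative
roots. With the signs of Section~2, they are $F(x,x)$ and $F(x,0)$. In
\cite{Sa}, Saito proposed a picture of the whole curve $F(x,y)=0$ in the unit
square. In rank $n$, there should be $n$ distinct zeros $x_1(y)<\dots<x_n(y)$ in
$[0,1]$ for every $y\in[0,1]$, and each $x_i(y)$ should be a decreasing function.
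He confirmed this in low rank. As far as we know, the only results in arbitrary
rank are those just mentioned, which concern the diagonal and the two horizontal
sides of the square.

We prove Saito's conjecture for all irreducible root systems, together with the
additional inequalities
\[
0=x_1(1)<x_1(0)\le x_2(1)<x_2(0)\le\dots\le x_n(1)<x_n(0)=1 .
\]
They say that a vertical line meets the curve at most once in the interior of
the square. This property is also the key to the proof. We fix $x$ and study
$F$ as a function of $y$. In type $B_n$, this function satisfies an inhomogeneous
differential equation of the first order, and solving it gives enough control to
handle types $A_n$ and $D_n$ as well. Jacobi polynomials and the counting of sign
changes were already used in \cite{Br,Is,IS}. The new ingredient is the
differential equation in $y$. The argument is case-by-case. For $D_4$ and the
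exceptional types it ends with finitely many evaluations of integer polynomials
at rational points, all of which are specified in the Appendix.

Section~2 collects the facts about the $F$-triangle that we need. In Section~3 we
reduce the conjecture to two statements, one about horizontal and one about
vertical segments. The differential equation is derived and solved in Section~4.
It is applied to types $A_n$ and $B_n$ in Section~5, and to type $D_n$ in
Section~6. The remaining types are the subject of Section~7. In Section~8 we
state Saito's conjecture formally and assemble its proof, and Section~9 gives
some consequences.

\section{The $F$-triangle}

Let $\Phi$ be a finite root system of rank $n$, not necessarily crystallographic.
Let $f_{k,l}$ be the number of faces of its cluster complex which consist of $k$
positive roots and $l$ negative simple roots. With the signs used in \cite{Sa},
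the \emph{$F$-triangle} is
\[
F(x,y)=F_\Phi(x,y)=\sum_{k+l\le n}f_{k,l}\,(-x)^k(-y)^l .
\]
It is multiplicative with respect to direct sums of root systems. It has degree
$n$ in each variable, and both leading coefficients are non-zero constants. We
write $F_x$ and $F_y$ for its partial derivatives. By \cite[Prop.~5]{Ch1} (see
also \cite[Secs.~1 and~2]{Sa}), we have
\begin{gather}
F(1-x,1-y)=(-1)^nF(x,y),\label{sym}\\
F(0,y)=(1-y)^n,\qquad F(1,y)=(-y)^n.\label{sides}
\end{gather}

Let $\Phi$ be irreducible with Coxeter number $h$, and let $\Phi_i$ be the root
system obtained by deleting the $i$-th simple root. Then (see
\cite[Props.~3 and~4]{Ch1} and \cite{FR})
\[
F_y(x,y)=-\sum_{i=1}^nF_{\Phi_i}(x,y),\qquad
\frac{d}{dx}F(x,x)=-\frac{h+2}2\sum_{i=1}^nF_{\Phi_i}(x,x).
\]
Consequently,
\begin{equation}\label{diag}
F_x(x,x)=\frac h2\,F_y(x,x).
\end{equation}

The $F$-triangles of all irreducible types are listed in \cite{Kr}, where one has
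to set $m=1$. Types $A_n$ and $B_n$ go back to \cite{Ch1}, and $C_n$ has the same
$F$-triangle as $B_n$. For the classical types, the formulae are
\begin{align}
f_{k,l}(A_n)&=\frac{l+1}{k+l+1}\binom n{k+l}\binom{n+k}k,\label{fA}\\
f_{k,l}(B_n)&=\binom n{k+l}\binom{n+k-1}k,\label{fB}\\
f_{k,l}(D_n)&=\binom n{k+l}\binom{n+k-2}k+\binom{n-1}{k+l-1}\binom{n+k-3}{k-1}
\notag\\
&\qquad-\frac{\delta_{l,0}}{n-1}\binom{n-1}{k-1}\binom{n+k-2}k.\label{fD}
\end{align}

\section{How to reduce the problem to horizontal and vertical segments}

We shall verify the following two properties in each irreducible type.
\begin{itemize}
\item[(H)] For each $y\in[0,1)$, the polynomial $F(\cdot,y)$ has $n$ distinct
zeros in $[0,1]$.
\item[(V)] For each $x\in(0,1)$, the polynomial $F(x,\cdot)$ has at most one zero
in $(0,1)$, counted with multiplicity.
\end{itemize}
By \eqref{sym}, property (H) implies the same assertion for $y=1$.

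\begin{proposition}\label{red}
Let $\Phi$ be irreducible, and assume {\rm(H)} and {\rm(V)}. For $y\in[0,1]$, let
$x_1(y)<\dots<x_n(y)$ be the zeros of $F(\cdot,y)$. Then $x_i'(y)<0$ for
$0<y<1$, and
\begin{equation}\label{chain}
0=x_1(1)<x_1(0)\le x_2(1)<x_2(0)\le\dots\le x_n(1)<x_n(0)=1 .
\end{equation}
\end{proposition}

\begin{proof}
The zeros are simple, so the $x_i$ are analytic functions on $[0,1]$, and
$x_i'=-F_y/F_x$. For $0<y<1$ we have $0<x_i(y)<1$ by \eqref{sides}. Hence (V)
shows that $x_i'$ does not vanish on $(0,1)$.

By \eqref{sides} again, $x_i(0)>0$ and $x_i(1)<1$. So there is a $y\in(0,1)$
with $x_i(y)=y$. At this point, \eqref{diag} gives $x_i'(y)=-2/h$. Therefore
$x_i'<0$ throughout $(0,1)$.

The images of $(0,1)$ under the functions $x_i$ are the intervals
$(x_i(1),x_i(0))$. They are pairwise disjoint by (V), and they occur in the same
order as the points $x_i(1/2)$. Since $F(0,1)=F(1,0)=0$, we obtain
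\eqref{chain}.
\end{proof}

\section{How to write the $F$-triangle as a mean value}

In this section and the next two, $N$ is a positive integer and $U=F_{B_N}$, with
$B_1=A_1$. We abbreviate
\[
p=x(1-x),\quad q=1-2x,\quad d=y-x,\quad s=1-x-y,\quad Q=p+d^2 .
\]
Note that $s=q-d$ and $y(1-y)=p+ds$. By \eqref{fB},
\[
P(x):=U(x,x)=\sum_{j}\binom Nj\binom{N+j}j(-x)^j
\]
is the Legendre polynomial of degree $N$ evaluated at $1-2x$. It satisfies
\begin{equation}\label{leg}
(pP')'=-N(N+1)P ,
\end{equation}
and it has $N$ simple zeros in $(0,1)$ (see \cite{Sz}). Let
$\xi_1<\dots<\xi_{N-1}$ be the zeros of $P'$, and put $\xi_0=0$ and $\xi_N=1$.
Then $P(\xi_j)$ has sign $(-1)^j$. The derivative $P'$ has sign $(-1)^j$ on
$(\xi_{j-1},\xi_j)$, and $P'(1)$ has sign $(-1)^N$.

The other two classical families can be expressed in terms of $U$.

\begin{proposition}\label{AD}
With $\kappa=(N-1)/(N+1)$, we have
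\begin{align}
F_{A_{N-1}}&=-\frac1N\,U_y&&(N\ge2),\label{FA}\\
F_{D_{N+1}}&=sU+\frac\kappa N\,pP'&&(N\ge3).\label{FD}
\end{align}
\end{proposition}

\begin{proof}
Equation \eqref{FA} follows from \eqref{fA} and \eqref{fB} by comparing
coefficients. For \eqref{FD}, put
\[
Z=\sum_{k\ge1}\binom N{k-1}\binom{N+k-1}k(-x)^k .
\]
Since $\binom{N+1}{k+l}=\binom N{k+l}+\binom N{k+l-1}$, the first term of
\eqref{fD} contributes $(1-y)U+Z$. The second contributes $-xU$, and the third
$-Z/N$. Finally, $Z$ vanishes at $x=0$ and satisfies $Z'=-NP$. Hence
$Z=pP'/(N+1)$ by \eqref{leg}.
\end{proof}

\begin{proposition}\label{ode}
We have
\begin{equation}\label{ODE}
y(1-y)\,d\,U_y+NQ\,U=p\,(NP+dP').
\end{equation}
\end{proposition}

\begin{proof}
Fix $x$, and expand
\[
\Psi=\left(\frac{y(1-y)}{y-x}\right)^{N}
=(-y)^N\left(1-\frac1y\right)^{N}\left(1-\frac xy\right)^{-N}
\]
in descending powers of $y$. For $l\ge0$, the coefficient of $(-y)^l$ is
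$\sum_k\binom N{k+l}\binom{N+k-1}k(-x)^k$. Thus $U=\Psi+O(1/y)$ as $y\to\infty$.

Logarithmic differentiation shows that the operator
$y(1-y)d\,\partial_y+NQ$ annihilates $\Psi$. Therefore the left-hand side of
\eqref{ODE} is $O(y)$, and so it is a polynomial in $y$ of degree at most $1$. At
$y=x$, its value is $NpP$, and its derivative is $(N+1)p\,U_y(x,x)$. Since $B_N$
has Coxeter number $2N$, Equation \eqref{diag} gives $(N+1)U_y(x,x)=P'$.
\end{proof}

Setting $y=0$ in \eqref{ODE} and in its derivative with respect to $y$, we find
\begin{align}
U(x,0)&=(1-x)\Bigl(P-\frac xNP'\Bigr),\label{U0}\\
(N-1)U_y(x,0)&=(1-x)(2NP+qP').\label{U1}
\end{align}

Now fix $x\in(0,1)$, and introduce the variable
\[
w=\frac{y-x}{y(1-y)} .
\]
We have $\partial w/\partial y=Q/(y(1-y))^2>0$. So $y\mapsto w$ is an increasing
diffeomorphism from $(0,1)$ onto $\mathbb R$, and
$w\,\partial_w=\bigl(y(1-y)d/Q\bigr)\partial_y$. We regard $y,d,s,Q,U$ as
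functions of $w$, and write $\mathcal D=w\,\partial_w+N$. Equation \eqref{ODE}
becomes
\begin{equation}\label{DU}
\mathcal DU=NR,\qquad\text{where }R=\frac pQ\Bigl(P+\frac dNP'\Bigr).
\end{equation}
Since $\partial_w(w^Nv)=w^{N-1}\mathcal Dv$, the only smooth solution on
$\mathbb R$ of an equation $\mathcal Dv=Ng$ is the mean value
\[
\langle g\rangle(w)=N\int_0^1g(\tau w)\,\tau^{N-1}\,d\tau .
\]
With $\alpha=\langle1/Q\rangle>0$ and $\beta=\langle d/Q\rangle$, we obtain
\begin{equation}\label{mean}
U=\langle R\rangle=p\Bigl(\alpha P+\frac\beta NP'\Bigr).
\end{equation}
From \eqref{mean}, \eqref{U0} and \eqref{sides} it follows that
\begin{equation}\label{signU}
(-1)^j\,U(\xi_j,y)>0\qquad\text{for }0\le j\le N-1\text{ and }0\le y<1 .
\end{equation}

The following lemma will be our source of monotone functions.

\begin{lemma}\label{mono}
Let $v$ and $g$ be smooth functions on an open interval $J\subseteq\mathbb R$
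with $\mathcal Dv=Ng/Q$, and put $E=w^N(\alpha g-v)$. Then
\begin{equation}\label{E}
E_w=w^N\alpha\,g_w,\qquad w^{N+1}(v/\alpha)_w=\frac{NE}{Q\alpha^2}.
\end{equation}
Suppose further that $0$ lies in the closure of $J$, that $E\to0$ as $w\to0$, and
that $g_w>0$ on $J$. Then $(v/\alpha)_w>0$ on $J$.
\end{lemma}

\begin{proof}
Since $\mathcal D\alpha=N/Q$, we have $\mathcal D(\alpha g-v)=\alpha wg_w$ and
\[
w(v/\alpha)_w=\frac{\alpha\,\mathcal Dv-v\,\mathcal D\alpha}{\alpha^2}
=\frac{N(\alpha g-v)}{Q\alpha^2}.
\]
This proves \eqref{E}. Under the additional hypotheses, we integrate the first
equation of \eqref{E} from $0$ and substitute the result in the second. This
gives
\[
(v/\alpha)_w=\frac N{Q\alpha^2}\int_0^1(\alpha g_w)(\tau w)\,\tau^N\,d\tau>0
\]
for $w\ne0$. If $0\in J$, the formula extends to $w=0$ by continuity.
\end{proof}

\section{The zeros in types $A_n$ and $B_n$}

\begin{proposition}\label{typeB}
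Properties {\rm(H)} and {\rm(V)} hold in type $B_n$.
\end{proposition}

\begin{proof}
Let $N=n$. For $0<y<1$, the values of $U(\cdot,y)$ at $\xi_0,\dots,\xi_N$
alternate in sign, by \eqref{signU} and \eqref{sides}. For $y=0$, we get $N-1$
zeros in $(0,\xi_{N-1})$ from \eqref{signU}, and one more at $x=1$. This proves
(H).

Now fix $x\in(0,1)$. Lemma~\ref{mono} with $v=\beta$ and $g=d$ shows that
$\beta/\alpha$ has a positive derivative. By \eqref{mean}, $U$ is a positive
multiple of $NP+(\beta/\alpha)P'$. Since $P$ and $P'$ do not vanish together, (V)
follows.
\end{proof}

\begin{proposition}\label{typeA}
Properties {\rm(H)} and {\rm(V)} hold in type $A_n$.
\end{proposition}

\begin{proof}
Let $N=n+1$, and fix $x\in(0,1)$. By \eqref{FA}, $F$ is a negative multiple of
$U_w$. Differentiating \eqref{DU}, we get
\begin{equation}\label{rolle}
\partial_w\bigl(w^{N+1}U_w\bigr)=Nw^NR_w .
\end{equation}
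The derivative $R_w$ is a positive multiple of
\[
T=(p-d^2)P'-2NdP .
\]
If $P'(x)=0$, then $T$ has only the simple zero $d=0$. Otherwise $T$ is a
quadratic polynomial in $d$, and the product of its zeros is $-x(1-x)$. They are
therefore real and of opposite signs, and they cannot both lie in the range
$(-x,1-x)$ of $d$. In either case, $R_w$ has at most one real zero. (All zeros are
counted with multiplicity.)

If $U_w$ had two real zeros, then $w^{N+1}U_w$ would have at least $N+3$. By
Rolle's theorem and \eqref{rolle}, $w^NR_w$ would have at least $N+2$, which is
impossible. This proves (V).

For (H), first let $0<y<1$. At $x=\xi_j$ with $1\le j\le N-1$, we have
$T=-2NdP$. Since $U_w=N\int_0^1R_w(\tau w)\tau^Nd\tau$, it follows that
$F(\xi_j,y)$ has the sign of $(-1)^j(y-\xi_j)$. By \eqref{sides}, this is also true
for $j=0$ and $j=N$. Remove from $\xi_0,\dots,\xi_N$ the first point which is at
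least $y$. The values of $F(\cdot,y)$ at the remaining $n+1$ points alternate in
sign, so there are $n$ distinct zeros in $(0,1)$.

For $y=0$, Equation \eqref{U1} shows that the values at $\xi_1,\dots,\xi_n$
alternate in sign. This gives $n-1$ zeros in $(0,1)$, and $x=1$ is a further zero.
\end{proof}

\section{The zeros in type $D_n$}

Here $N=n-1$, and $F$ is given by \eqref{FD}. We leave $D_4$ to the next section.

\begin{proposition}\label{typeD}
Properties {\rm(H)} and {\rm(V)} hold in type $D_n$ for $n\ge5$.
\end{proposition}

\begin{proof}[Proof of {\rm(H)}]
Let $0<y<1$, and put $x_0=1-y$. By \eqref{FD}, \eqref{signU} and \eqref{sides},
the value $F(\xi_j,y)$ has the sign of $(-1)^j(x_0-\xi_j)$ for $0\le j\le N$.

If $\xi_{i-1}<x_0<\xi_i$, then $F(x_0,y)=\kappa pP'/N$ has sign $(-1)^i$, and we
add $x_0$ to the points $\xi_j$. If $x_0=\xi_i$, then $F(x_0,y)=0$, and
\eqref{leg} gives
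\[
F_x(x_0,y)=-U(x_0,y)-(N-1)P(x_0),
\]
which has sign $(-1)^{i+1}$. In this case we replace $\xi_i$ by two nearby points,
one on each side. In both cases we obtain $N+2=n+1$ points of $[0,1]$ at which
the signs of $F(\cdot,y)$ alternate.

For $y=0$ we have $F(x,0)=(1-x)\bigl(U(x,0)+\kappa xP'/N\bigr)$. The second
factor has sign $(-1)^j$ at $\xi_j$. For $j<N$ this is \eqref{signU}, and for
$j=N$ it follows from $U(1,0)=0$. So there are $N$ zeros in $(0,1)$, and one at
$x=1$.
\end{proof}

\begin{proof}[Proof of {\rm(V)}]
By \eqref{sym} we may assume that $0<x\le1/2$, that is, $q\ge0$. If $P'(x)=0$,
then $F=ps\alpha P$, whose only zero is the simple zero $y=1-x$. So let
$P'(x)\ne0$. Then $F\ne0$ at $s=0$. For $s\ne0$, Equations \eqref{FD} and
\eqref{mean} give
\[
F=ps\alpha\Bigl(P+\frac\rho NP'\Bigr),\qquad\text{where }
\rho=\frac v\alpha,\quad v=\beta+\frac\kappa s .
\]

As $y\to0$, dominated convergence gives $\alpha\to1/x$ and $\beta\to-1$. As
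$y\to1$, it gives $\alpha\to1/(1-x)$ and $\beta\to1$. Hence
\[
\lim_{y\to0}\rho-\lim_{y\to1}\rho
=\kappa\Bigl(\frac x{1-x}+\frac{1-x}x\Bigr)-1\ge2\kappa-1>0 .
\]
It therefore suffices to prove that $\rho_w>0$ on each of the two intervals $s>0$
and $s<0$. Indeed, $\rho$ then takes each value at most once, and with non-zero
derivative.

We have $\mathcal Dv=Ng/Q$ with
\begin{equation}\label{g}
g=d+\frac{\kappa Q}s+\frac{\kappa\,d\,(p+ds)}{Ns^2}.
\end{equation}
Substituting $d=q-s$ and using $\kappa(N+1)=N-1$, we obtain
\begin{align}
Ng&=(2-N)q-s+\frac{(N-1)(q^2+\kappa p)}s+\frac{\kappa pq}{s^2},\notag\\
Ng_y&=1+\frac{(N-1)(q^2+\kappa p)}{s^2}+\frac{2\kappa pq}{s^3}.\label{gy}
\end{align}
Let $E=w^N\alpha\,(g-\rho)$, as in Lemma~\ref{mono}.

If $q=0$, then $g_y>0$ on both intervals. Their common end point is $w=0$, and
$E=O(w^{N-1})$ there. So Lemma~\ref{mono} applies to both.

From now on let $q>0$. The interval $s>0$ contains $w=0$, and $g_y>0$ on it, so
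Lemma~\ref{mono} applies again. It remains to treat the interval $s<0$. Here we
put $e=-s$, so that $d=q+e$ and $w>0$. By \eqref{E}, we have to show that $E>0$.
Equation \eqref{gy} reads
\[
Ne^3g_y=e^3+(N-1)(q^2+\kappa p)\,e-2\kappa pq .
\]
The right-hand side is increasing in $e$ and negative at $e=0$. Thus $g_y\le0$ on
an initial segment of our interval, and $g_y>0$ on the rest, where $E$ increases
by \eqref{E}. So it is enough to prove that $g>\rho$ at the points where
$g_y\le0$.

At such a point we have
\[
2pq\ge e\bigl((N+1)q^2+(N-1)p\bigr)\ge2eq\sqrt{(N^2-1)p},
\]
and hence $p\ge(N^2-1)e^2$. We insert this bound in the first inequality and use
$N\ge4$. This yields
\begin{equation}\label{key}
2pq\ge e\,(5q^2+45e^2)>4e(q+e)^2=4ed^2 .
\end{equation}

Next we bound $\alpha$. For all $w>0$ we have
\[
\frac Qw=\frac{(p+d^2)(p+ds)}d=\frac{p^2}d+pq+d^2(q-d).
\]
At our point $d>q$. Therefore neither $p^2/d$ nor $d^2(q-d)$ decreases if $d$ is
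replaced by a smaller positive number. This means that $Q(\tau w)\ge\tau Q(w)$ for
$0<\tau\le1$. It follows that $\alpha\le N/((N-1)Q)$, or, equivalently,
\[
Q-\frac1\alpha\le\frac QN .
\]
Moreover, $\beta/\alpha<d$, because $d$ is an increasing function of $w$. By
\eqref{g}, we conclude that
\begin{align*}
g-\rho&=\Bigl(d-\frac\beta\alpha\Bigr)-\frac\kappa e\Bigl(Q-\frac1\alpha\Bigr)
+\frac{\kappa\,d\,(p-de)}{Ne^2}\\
&>\frac\kappa{Ne^2}\bigl(d(p-de)-Qe\bigr)
=\frac\kappa{Ne^2}\,(pq-2ed^2).
\end{align*}
The last expression is positive by \eqref{key}.
\end{proof}

\section{The zeros in the remaining types}

We expand $F$ in the Bernstein basis with respect to $y$, writing
\[
F(x,y)=\sum_{k=0}^nb_k(x)\,y^k(1-y)^{n-k},\qquad
b_k(x)=\sum_{j=0}^nc_{k,j}\,(-x)^j(1-x)^{n-j}.
\]
Setting $t=x/(1-x)$, we have $b_k(x)=(1-x)^nC_k(t)$, where
$C_k(t)=\sum_jc_{k,j}(-t)^j$. Explicitly,
\begin{equation}\label{conv}
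\sum_{k=0}^nC_k(t)\,u^k=\sum_{j,l}f_{j,l}\,(-t)^j(1+t)^{n-j}(-u)^l(1+u)^{n-l}.
\end{equation}
Equation \eqref{sym} says that $c_{k,j}=c_{n-k,n-j}$. Equation \eqref{sides} says
that $c_{k,0}=0$ for $k>0$ and $c_{k,n}=0$ for $k<n$.

The next lemma is an application of Descartes' rule of signs.

\begin{lemma}\label{bern}
Suppose that all $c_{k,j}$ are non-negative, and that each $b_k$ is non-zero and
has $n$ distinct zeros $z_{1,k}<\dots<z_{n,k}$ in $[0,1]$. Suppose further that
\begin{align}
&z_{i,0}\ge z_{i,1}\ge\dots\ge z_{i,n}\quad\text{and}\quad z_{i,0}>z_{i,n}
&&(1\le i\le n),\label{z1}\\
&z_{i,0}\le z_{i+1,n}&&(1\le i<n).\label{z2}
\end{align}
Then {\rm(H)} and {\rm(V)} hold.
\end{lemma}

\begin{proof}
The coefficient of $x^n$ in $b_k$ is $(-1)^n\sum_jc_{k,j}$. So $b_k$ is a
positive multiple of $\prod_i(z_{i,k}-x)$. Note that $z_{1,n}=0$ and $z_{n,0}=1$.

Let $x\in(0,1)$. If $z_{i,n}<x<z_{i,0}$ for some $i$, then $b_k(x)$ has the sign
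of $(-1)^{i-1}(z_{i,k}-x)$, and the sequence $b_0(x),\dots,b_n(x)$ changes sign
once. Otherwise $z_{i,0}\le x\le z_{i+1,n}$ for some $i<n$, and
$(-1)^ib_k(x)\ge0$ for all $k$. In both cases, $\sum_kb_k(x)u^k$ has at most one
positive zero by Descartes' rule. With $u=y/(1-y)$, this is (V).

For $y=0$, property (H) is our assumption on $b_0$. Let $0<y<1$. The numbers
$b_k(z_{i,0})$ do not all vanish, since $F(z_{i,0},\cdot)$ has degree $n$. Hence
$(-1)^iF(z_{i,0},y)>0$ for $1\le i<n$. By \eqref{sides}, the signs of
$F(\cdot,y)$ therefore alternate at the $n+1$ points
$0<z_{1,0}<\dots<z_{n-1,0}<1$.
\end{proof}

\begin{proposition}\label{exc}
Properties {\rm(H)} and {\rm(V)} hold in types $I_2(a)$ with $a\ge3$, $H_3$,
$D_4$, $F_4$, $H_4$, $E_6$, $E_7$ and $E_8$.
\end{proposition}

\begin{proof}
We check the hypotheses of Lemma~\ref{bern}. In type $I_2(a)$ we have
$F=(1-x-y)^2-(a-2)x(1-x)$. The zeros of $b_0$, $b_1$ and $b_2$ are, respectively,
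\[
\frac1{a-1},\ 1;\qquad 0,\ 1;\qquad 0,\ \frac{a-2}{a-1}.
\]
They satisfy \eqref{z1} and \eqref{z2}.

For the other types, Table~1 in the Appendix gives the coefficients $c_{k,j}$ for
$k\le n/2$. Table~2 exhibits $n-1$ distinct zeros in $[0,\infty)$ for each of
these polynomials $C_k$. Together with $x=1$, they give $n$ distinct zeros of
$b_k$. The values $k>n/2$ are covered by symmetry.

Put $t_{i,k}=z_{i,k}/(1-z_{i,k})\in[0,\infty]$, so that
$t_{i,k}=1/t_{n+1-i,n-k}$. We have $t_{1,0}>0$ and $t_{1,k}=0$ for $k>0$. This
gives \eqref{z1} for $i=1$, and by symmetry for $i=n$. The remaining conditions
follow from the three statements below.
\begin{itemize}
\item[(a)] $t_{i,0}>t_{i,1}>\dots>t_{i,\lfloor n/2\rfloor}$ for $2\le i\le n-1$.
\item[(b)] If $n=2k+1$, then $t_{i,k}\,t_{n+1-i,k}\ge1$ for $2\le i\le n-1$.
\item[(c)] $t_{i,0}\,t_{n-i,0}\le1$ for $1\le i\le n-1$.
\end{itemize}
Indeed, (a) and its mirror image give the two halves of the chain \eqref{z1},
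statement (b) joins them when $n$ is odd, and (c) is \eqref{z2}.

Statement (a) says that the columns of Table~2 decrease within each type, which
they do. For (b), the products are at least $(5/4)^2$ in type $H_3$, and at least
$0.128\cdot8.14$, $\ 0.40\cdot2.60$ and $1.05^2$ in type $E_7$. For (c), the
products are at most
\[
\begin{array}{ll}
H_3:\ 0.09\cdot1.42;&
E_6:\ 0.05\cdot6.68,\ \ 0.31\cdot2.18,\ \ 0.81^2;\\
D_4:\ 0.15\cdot3.36,\ \ 1;&
E_7:\ 0.03\cdot8.73,\ \ 0.20\cdot2.85,\ \ 0.52\cdot1.20;\\
F_4:\ 0.06\cdot2.80,\ \ 0.65^2;&
E_8:\ 0.02\cdot11.06,\ \ 0.13\cdot3.57,\ \ 0.36\cdot1.62,\ \ 0.77^2.\\
H_4:\ 0.02\cdot2.68,\ \ 0.48^2;
\end{array}
\]
None of these numbers exceeds $1$.
\end{proof}

\section{Saito's conjecture}

The expectation formulated in \cite{Sa} is the following. We state it for
irreducible root systems, since in a direct sum the zeros need not be distinct;
for example, $F_{A_1\times A_1}=(1-x-y)^2$.

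\begin{conjS}
Let $\Phi$ be an irreducible finite root system of rank $n$. For each
$y\in[0,1]$, the polynomial $F_\Phi(\cdot,y)$ has exactly $n$ distinct zeros in
$[0,1]$, and the $i$-th zero is a decreasing function of $y$.
\end{conjS}

\begin{thmS}
Conjecture~S holds for all irreducible finite root systems, crystallographic or
not. Moreover, the zeros $x_1(y)<\dots<x_n(y)$ satisfy $x_i'(y)<0$ for $0<y<1$,
as well as the inequalities \eqref{chain}.
\end{thmS}

\begin{proof}
Propositions \ref{typeB}, \ref{typeA}, \ref{typeD} and \ref{exc} establish (H)
and (V) in all irreducible types. Now apply Proposition~\ref{red}.
\end{proof}

\begin{remarks}
(1) For a reducible root system, multiplicativity shows that the $n$ zeros,
listed with multiplicity, still lie in $[0,1]$ and decrease strictly with $y$.

(2) The weak inequalities in \eqref{chain} cannot be sharpened. In type $A_n$
they are all equalities. Indeed, the factor $2NP+qP'$ in \eqref{U1} is invariant
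up to sign under $x\mapsto1-x$. By \eqref{sym}, $F(x,0)$ and $F(x,1)$ therefore
have the same zeros in $(0,1)$.

(3) Saito also studies positive linear combinations of $F$-triangles of different
root systems. We make no claim about these. Nor have we treated the generalised
cluster complexes of \cite{FR}.
\end{remarks}

\section{Interlacing and the $H$-triangle}

Throughout this section, $\Phi$ is irreducible. The $i$-th zero of $F(x,x)$ lies
in the interval $(x_i(1),x_i(0))$. So Theorem~S contains the results of
\cite{Br,Is,IS,RW} on the reality and alternation of zeros quoted in the
Introduction, none of which was used in its proof. Here are two further
interlacing properties. Let $h^+$ be the $h$-polynomial of the positive part of
the cluster complex, so that $h^+(-t)=C_0(t)$.

\begin{corollary}
{\rm(1)} For $0<y<1$, the polynomial $\sum_{i=1}^nF_{\Phi_i}(\cdot,y)$ has $n-1$
real zeros, and they strictly separate the zeros of $F_\Phi(\cdot,y)$.

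{\rm(2)} The $n-1$ zeros of $h^+(t)$ weakly separate the $n$ zeros of
$t^nh^+(1/t)$.
\end{corollary}

\begin{proof}
The polynomial in (1) is $-F_y$, and its degree in $x$ is $n-1$. At $x=x_i(y)$ it
takes the value $x_i'(y)F_x$, and these values alternate in sign. For (2), apply
the decreasing map $x\mapsto-x/(1-x)$ to \eqref{chain}, and use \eqref{sym}.
\end{proof}

Now let $\Phi$ be crystallographic, with set of simple roots $\Pi$. Chapoton's
\emph{$H$-triangle} \cite{Ch2} is
\[
H(z,\lambda)=\sum_Az^{|A|}\lambda^{|A\cap\Pi|},
\]
where $A$ runs over the antichains of the root poset. For $\lambda=1$ it is the
Narayana polynomial of $\Phi$. Chapoton's conjectured relation between $H$ and
$F$ was proved by Thiel \cite{Th}. With our signs, it reads
\begin{equation}\label{HF}
F(x,y)=(-x)^n\,H\Bigl(-\frac{1-x}x,\frac{1-y}{1-x}\Bigr).
\end{equation}

\begin{corollary}
For $0<\lambda\le1$, the polynomial $H(\cdot,\lambda)$ has $n$ distinct negative
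zeros.
\end{corollary}

\begin{proof}
By Theorem~S, the function $x\mapsto x-x_i(1-\lambda+\lambda x)$ is strictly
increasing on $[0,1]$. It is negative at $0$ and positive at $1$, so it has a zero
in $(0,1)$. Different values of $i$ give different zeros. Thus
$F(x,1-\lambda+\lambda x)$ has $n$ distinct zeros in $(0,1)$. By \eqref{HF}, the
map $x\mapsto-(1-x)/x$ takes them to zeros of $H(\cdot,\lambda)$.
\end{proof}

\section*{Appendix: The Bernstein coefficients for $D_4$ and the exceptional types}

Table~1 lists the numbers $c_{k,j}$ for $k\le n/2$ and $j<n$. They result from
substituting the $F$-triangles of \cite{Kr} in \eqref{conv}. As a check, row $k$
must add up to $\binom nkf_{n,0}$.

{\small
\[
\begin{array}{cc|rrrrrrrr}
\Phi&k&j=0&1&2&3&4&5&6&7\\\hline
H_3&0&1&12&8\\
&1&0&35&28\\\hline
D_4&0&1&8&9&2\\
&1&0&27&42&11\\
&2&0&24&72&24\\\hline
F_4&0&1&20&35&10\\
&1&0&70&148&46\\
&2&0&82&232&82\\\hline
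H_4&0&1&56&133&42\\
&1&0&209&542&177\\
&2&0&284&824&284\\\hline
E_6&0&1&30&135&175&70&7\\
&1&0&132&759&1099&469&49\\
&2&0&231&1721&2851&1321&146\\
&3&0&239&2004&3874&2004&239\\\hline
E_7&0&1&56&420&952&770&216&16\\
&1&0&294&2688&6636&5640&1635&124\\
&2&0&672&7266&19656&17700&5340&417\\
&3&0&924&10824&31977&30800&9768&792\\\hline
E_8&0&1&112&1323&4774&6622&3696&770&44\\
&1&0&715&9750&37323&53548&30558&6468&374\\
&2&0&2080&31382&127092&189082&110672&23868&1400\\
&3&0&3653&57918&246203&380488&229290&50580&3020\\
&4&0&4118&67401&297084&476734&297084&67401&4118
\end{array}
\]
\centerline{Table 1. The coefficients $c_{k,j}$}
}

\medskip
Table~2 locates the zeros $t_{1,k}<\dots<t_{n-1,k}$ of $C_k$. An entry without a
decimal point is an exact zero. An entry $\theta$ with $r$ decimal places means
that $C_k(\theta)$ and $C_k(\theta+10^{-r})$ have opposite signs, so that there is
a zero in $(\theta,\theta+10^{-r})$. Each entry can thus be verified by two
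evaluations in exact arithmetic. Since $C_k$ has degree $n-1$, there are no other
zeros.

{\small
\[
\begin{array}{cc|lllllll}
\Phi&k&i=1&2&3&4&5&6&7\\\hline
H_3&0&0.08&1.41\\
&1&0&5/4\\\hline
D_4&0&0.14&1&3.35\\
&1&0&0.81&3\\
&2&0&0.38&2.61\\\hline
F_4&0&0.05&0.64&2.79\\
&1&0&0.57&2.64\\
&2&0&0.41&2.41\\\hline
H_4&0&0.01&0.47&2.67\\
&1&0&0.45&2.60\\
&2&0&0.39&2.50\\\hline
E_6&0&0.04&0.30&0.80&2.17&6.67\\
&1&0&0.26&0.75&2.08&6.46\\
&2&0&0.18&0.68&1.97&6.19\\
&3&0&0.17&0.55&1.80&5.85\\\hline
E_7&0&0.02&0.19&0.51&1.19&2.84&8.72\\
&1&0&0.17&0.49&1.16&2.78&8.57\\
&2&0&0.13&0.46&1.11&2.70&8.38\\
&3&0&0.128&0.40&1.05&2.60&8.14\\\hline
E_8&0&0.01&0.12&0.35&0.76&1.61&3.56&11.05\\
&1&0&0.11&0.34&0.75&1.59&3.52&10.95\\
&2&0&0.10&0.33&0.73&1.56&3.47&10.83\\
&3&0&0.098&0.31&0.70&1.53&3.42&10.67\\
&4&0&0.095&0.29&0.67&1.48&3.34&10.47
\end{array}
\]
\centerline{Table 2. The zeros $t_{i,k}$}
}

\end{document}
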